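\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\spl}{\mathrm{sp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\pf}{\noindent {\bf Proof:}\quad }

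\title{Gaussian symmetries and logical gates\\ of Majorana stabilizer codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study the group of Gaussian (free-fermion) unitaries which preserve a Majorana
  stabilizer code of distance at least 3.
  We prove that, modulo its identity component, this group permutes blocks of at most 32
  Majorana modes. If no stabilizer has weight at most 8, then the blocks have at most two modes.
  The numbers 32 and 8 are best possible.
  As an application, we show that all Gaussian logical gates of a code of distance greater
  than 32 belong to the Clifford hierarchy, while this fails at distance 4.
\end{abstract}

\section{Introduction}

Majorana fermion codes were introduced in \cite{BTL} in order to protect quantum
information stored in a system of fermions.
Given Majorana operators $\gamma_1,\dots,\gamma_n$ and a self-orthogonal binary code $C$ of
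length $n$, such a code is the image of a projection
$$
  \Pi=\frac{1}{|C|}\sum_{c\in C}s_c ,
$$
where the stabilizer $s_c$ is a multiple of the product of the $\gamma_i$, $i\in c$.
The most accessible operations on fermions are the Gaussian unitaries $U_g$, $g\in \OO(n)$,
also known as free-fermion or matchgate unitaries, which act linearly on the $\gamma_i$.
The compact group
$$
  G=G(\Pi)=\{ g\in \OO(n)\mid U_g\Pi U_g^{-1}=\Pi\}
$$
acts projectively on the code, and it yields all the logical gates which can be performed by
a non-interacting evolution of the $n$ modes.

In this article we consider the question of which logical gates arise in this way.
Our main result is that the elements of $G$ are forced to be transversal, up to a permutation,
with respect to blocks of bounded size.
It follows that free fermions cannot implement a logical gate outside the Clifford hierarchy
of \cite{GC} once the distance exceeds an absolute constant.

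For codes on qubits, the corresponding question about transversal gates has a long history.
These gates are never universal \cite{ZCC,EK}.
Their form on stabilizer codes was analyzed in \cite{R,GV,ZCC,AJ}, and they belong to the Clifford
hierarchy \cite{AJ,JKY}, as do the gates given by shallow local circuits on topological
stabilizer codes \cite{BK}.
Transversal gates are a special case of Gaussian gates, by the encoding of a qubit
into four Majorana modes (cf.\ \cite{BTL}).
However, the results on the hierarchy all start from a locality assumption,
whereas a Gaussian unitary may mix all $n$ modes.
On the fermionic side, Tang et al.\ \cite{T} recently proved that neither encoding nor
syndrome measurement can be Gaussian, and Casas et al.\ \cite{CBG} determined the Gaussian unitaries
which lie in the Clifford hierarchy of the {\it physical} system.
To our knowledge, the question about {\it logical} gates has remained open.

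Two known examples show that non-local symmetries do occur.
If $C$ is the Golay code, then the image of $\Pi$ is spanned by a single spinor, and
Duncan \cite{D} showed that its stabilizer in $\mathrm{Spin}(24)$ is the Conway group
$\mathrm{Co}_0$ (see also \cite{HM}).
If $C$ is the Reed--Muller code $\RM(1,4)$, then L\'evay and Holweck \cite{LH} identified
the image of $\Pi$ with a Cartan subspace for the Lie algebra $E_8$.
In both cases the symmetries go far beyond signed permutations of the modes.
So one has to decide whether such phenomena continue for longer codes.

We show that they do not.
Suppose that the distance is at least 3.
In Theorem \ref{thm:main} we prove that there is a partition of the modes into blocks of size at most
32 which is preserved by $G$ modulo its identity component. The identity component acts on the code
by scalars.
If $C$ has minimum weight greater than 8, then much more is true.
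By Theorems \ref{thm:pairs} and \ref{thm:equiv}, the blocks have size at most two, and every Gaussian
equivalence between two such codes is a braiding times a product of phase gates with dyadic angles.
These are exactly the unitaries found in \cite{CBG}.
The statement on logical gates is Theorem \ref{thm:hier}.
Examples show that the block size 32 and the weight 8 are optimal, that Gaussian logical gates of arbitrarily high
level occur at arbitrarily large distance, and that a code of distance 4
has a Gaussian logical gate outside the hierarchy.
We do not determine the least distance from which Theorem \ref{thm:hier} holds.
It lies between 5 and 33.

The proof starts from the sign changes along the words of $C^\perp$, which belong to $G$.
On tensors of small degree they have the same invariants as the group of all sign changes.
Thus $G$ has the same invariants of small degree as a group containing many reflections, and
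the irreducible components of this reflection group give the blocks.
To bound their size we use the work of Guralnick and Tiep \cite{GT} on Larsen's conjecture.
Through \cite{GT}, our results depend on the classification of finite simple groups.

In Section 2 we recall Majorana codes and describe the identity component of $G$.
The reflection group and its components are studied in Section 3, and
the structure theorems are proved in Section 4.
Section 5 contains the application to logical gates and the examples.
One step of Section 3 is a combinatorial argument, in which the Hamming code of length 8 appears.
We postpone it to Section 6.

\subsection{Notation}

Throughout, $n$ is even, $\Omega=\{1,\dots,n\}$, and $E=\R^n$ has the orthonormal basis
$e_1,\dots,e_n$.
For $B\subset\Omega$ we put $E_B=\la e_i\mid i\in B\ra$, and we let $\eps_B\in\OO(E)$ be $-1$ on $E_B$
and $1$ on $E_B^\perp$.
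The members of a partition $\cP$ of $\Omega$ are called {\it blocks}.
We write $G_\cP$ for the group of elements of $G$ which permute the subspaces $E_B$, $B\in\cP$, and
we call $\cP$ {\it invariant} if $G_\cP=G$.

Binary words are identified with their supports.
A word $A$ {\it splits} a 2-subset $p$ if $|A\cap p|=1$.
For a code $C$ we put $C(B)=\{c\in C\mid c\subset B\}$ and $C|_B=\{c\cap B\mid c\in C\}$.
Recall that
\begin{equation}\label{eq:dual}
  C(B) \text{ and } C^\perp|_B \text{ are dual codes in } \F_2^B .
\end{equation}

\section{Majorana codes and Gaussian symmetries}

We fix the definitions and compute the identity component of $G$.

\subsection{Majorana stabilizer codes}

The $\gamma_i$ are Hermitian operators on the Fock space $\Fock$ of dimension $2^{n/2}$, with
$\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$.
We write $\gamma(v)=\sum v_i\gamma_i$ for $v\in E$, and $\gamma_A$ for the ordered product of the
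$\gamma_i$, $i\in A$.
For $g\in\OO(E)$, the {\it Gaussian unitary} $U_g$ is determined up to a phase by
$U_g\gamma(v)U_g^{-1}=\gamma(gv)$.
It is a {\it braiding} if $g$ is a signed permutation.
Sending $\gamma_A$ to the exterior monomial $e_A$, we identify $\mathrm{End}(\Fock)$ with
$\Lambda(E)\otimes\C$ as an $\OO(E)$-module.

\begin{df}
  Let $C\subset\F_2^\Omega$ be self-orthogonal, and let $s_c$, $c\in C$, be Hermitian multiples of
  $\gamma_c$ with $s_0=1$ and $s_cs_{c'}=s_{c+c'}$.
  The {\it Majorana stabilizer code} is the image $\Fock_\Pi$ of $\Pi=|C|^{-1}\sum s_c$.
  Its {\it distance} $d$ is the least weight of a word of $C^\perp\setminus C$, and $d=\infty$ if
  $C=C^\perp$.
\end{df}

We have $\Pi\gamma_A\Pi=0$ unless $A\in C^\perp$.
The operators $\gamma_A$, $A\in C^\perp$, induce the {\it logical Pauli operators} on $\Fock_\Pi$,
and $\gamma_A$ acts as a scalar exactly when $A\in C$.
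For $g\in G$, the restriction $\bar U_g$ of $U_g$ to $\Fock_\Pi$ is called a
{\it Gaussian logical gate}.
The group $G$ contains
$$
  D=\{\eps_A\mid A\in C^\perp\}.
$$
Up to a phase, $U_{\eps_A}$ is $\gamma_A$ if $|A|$ is even and $\gamma_{\Omega\setminus A}$ if $|A|$ is odd.
Since $\Omega\in C^\perp$, the group $D$ induces all logical Pauli operators.

\subsection{The identity component}

Assume that $d\geq 3$.
The words of weight 2 in $C$ are pairwise disjoint, and no word of $C$ splits one of them.
Let $\Omega_0$ be their union.
Then $\Pi=\Pi_0\Pi'$, where $\Pi'$ is a code on $\Omega\setminus\Omega_0$ and $\Pi_0$ is the vacuum
projection for a complex structure on $E_{\Omega_0}$.
The quadratic part of $\Pi$ determines $E_{\Omega_0}$ and this complex structure. Hence
\begin{equation}\label{eq:red}
  G(\Pi)=\mathrm{U}(|\Omega_0|/2)\times G(\Pi'),
\end{equation}
and the first factor acts on the code by scalars.
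So it suffices to study codes with the following property:
\begin{equation}\label{eq:star}
  C^\perp \text{ has no word of weight 1 or 2.}
\end{equation}

We call a word of weight 4 in $C$ a {\it tetrad}.
Two tetrads are joined if they meet, and the union of the tetrads in a connected component is
called a {\it cluster}.

\begin{lem}\label{lem:conn}
  Assume \eqref{eq:star}. Then the following hold for the identity component $G^\circ$.
  \\
  (1) $G^\circ$ acts on $\Fock_\Pi$ by scalars.
  \\
  (2) $G^\circ=\prod_K G_K$, where $K$ runs over the clusters and $G_K\subset\OO(E_K)$ is irreducible.
  In particular, $G$ permutes the $E_K$.
  \\
  (3) If $|K|>8$, then $K$ is a disjoint union of $k\geq 5$ pairs and $G_K=\SU(k)$.
  The pairs span the complex coordinate lines of $E_K=\C^k$.
\end{lem}

\pf
The Lie algebra of $G$ consists of the real combinations $X$ of the $\gamma_p$, $|p|=2$, which
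commute with $\Pi$.
Since $\Pi X\Pi=0$ by \eqref{eq:star}, this means that $X\Pi=0$, and (1) follows.

The Lie algebra is a sum of eigenspaces of $D$.
For $p\ne p'$, the elements $\gamma_p$ and $\gamma_{p'}$ have the same character of $D$ if and
only if $p+p'$ is a tetrad, and then $\gamma_p\Pi=\pm\gamma_{p'}\Pi\neq 0$.
So the Lie algebra is spanned by the elements $\gamma_p\mp\gamma_{p'}$ which annihilate $\Pi$.
The three elements belonging to a tetrad $c$ span the ideal $\mathfrak{su}(2)$ of
$\mathfrak{so}(E_c)$ which annihilates $1+s_c$. It is irreducible on $E_c$.
Thus a $G^\circ$-invariant subspace either contains $E_c$ or is orthogonal to it, and (2) follows.

By \cite{PS}, the tetrads of a cluster generate one of the codes $d_{2k}$, $e_7$, $e_8$.
So if $|K|>8$, then $K$ consists of $k$ pairs and its tetrads are the unions of two of these pairs.
Choose the signs in $Z_p=\pm i\gamma_p$ so that $Z_pZ_{p'}\Pi=\Pi$ for all pairs $p,p'$ of $K$.
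These signs define a complex structure on $E_K$, and the algebra attached to $p+p'$
is the standard $\mathfrak{su}(2)$ on two complex coordinates. This proves (3).
\qed

\section{Reflection groups and cells}

We attach a reflection group to the part of $E$ on which $G^\circ$ is trivial, and we bound the size
of its irreducible components. Condition \eqref{eq:star} is assumed in this section.

\subsection{Cells}

Let $\Omega_1$ be the complement of the union of all clusters.
Then $E_{\Omega_1}$ is the fixed space of $G^\circ$, and $G$ acts on it through a finite group.
We put $t=4$ in general. When we assume that $C$ has minimum weight greater than 8, we put $t=8$.
In both cases $C(\Omega_1)$ has no nonzero word of weight at most $t$.

Let $\hat G\subset\OO(E_{\Omega_1})$ be the closed group of all elements which fix every $G$-invariant
tensor of degree at most $t$ on $E_{\Omega_1}$.
It contains the image of $G$.
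If $e_{i_1}\otimes\cdots\otimes e_{i_s}$ with $s\leq t$ occurs in a $D$-invariant tensor, then
the set of indices which appear an odd number of times is a word of $C(\Omega_1)$, so it is empty.
Therefore $\hat G$ contains the reflections in all the $e_i$, $i\in\Omega_1$.

Call a unit vector a {\it root} if its reflection lies in $\hat G$.
Divide the roots into classes under the equivalence relation generated by non-orthogonality.
The spans of the classes are mutually orthogonal, and each $e_i$ lies in one of them.
So they are of the form $E_B$, where the sets $B$ form a partition of $\Omega_1$.
We call these sets {\it cells}.
The clusters and the cells together form an invariant partition $\cP_0$ of $\Omega$.
Let $\Gamma$ be the normal subgroup of $G$ which stabilizes every $E_B$, $B\in\cP_0$.
It contains $G^\circ$ and $D$.

For a cell $B$, let $R_B\subset\OO(E_B)$ be the closure of the group generated by the reflections in
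its roots. This group is irreducible.
Let $H_B\subset\OO(E_B)$ be the finite group induced by the stabilizer of $E_B$ in $G$.
It normalizes $R_B$.

\begin{lem}\label{lem:types}
  Let $B$ be a cell and $m=|B|$.
  \\
  (1) Every $H_B$-invariant tensor of degree at most $t$ on $E_B$ is $R_B$-invariant.
  \\
  (2) If $m\geq 5$, then $R_B$ is $\OO(m)$, $W(B_m)$, $W(D_m)$, $W(E_7)$ or $W(E_8)$.
\end{lem}

\pf
(1) The sum of the $G$-translates of such a tensor is fixed by $\hat G$, and its component on
$E_B$ is the given tensor.

(2) The group $R_B$ contains $-1$. So if it is finite, the assertion follows from the
classification of finite reflection groups.
Suppose that it is infinite.
Its Lie algebra is invariant under all sign changes, so it is spanned by some of the $e_i\wedge e_j$.
Hence it is a sum of algebras $\mathfrak{so}(E_I)$ for disjoint sets $I$ with $|I|\geq 2$.
A reflection cannot move $E_I$ to an orthogonal subspace.
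By irreducibility, $I=B$.
\qed
\medskip

We call a cell of size at least 5 {\it orthogonal} if $R_B=\OO(m)$, {\it monomial} if $R_B$ is
$W(B_m)$ or $W(D_m)$, and {\it exceptional} otherwise.

\subsection{Orthogonal and exceptional cells}

The following statement is the orthogonal case of Theorems 1.4 and 1.5 and Tables I and II of \cite{GT}.

\begin{thm}\label{thm:GT}
  (\cite{GT})
  Let $H$ be a finite subgroup of $\OO(m)$, $m\geq 5$.
  \\
  (1) $H$ has more invariant tensors of degree 8 than $\OO(m)$.
  \\
  (2) Suppose that $H$ and $\OO(m)$ have the same invariant tensors of degree 4, and that $m>32$.
  Then either $m=2^a$ and $F^*(H)$ is extraspecial of order $2^{1+2a}$, or $H/Z(H)$ is almost simple
  with socle $L$, where $(L,m)$ is one of
  $$
  \begin{array}{c}
    (\mathrm{PSp}_{2r}(5),(5^r\pm1)/2),\ r\geq 3,\qquad
    (\mathrm{U}_r(2),(2^r+2)/3),\ r\geq 8 \text{ even},
    \smallskip\\
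    (F_4(2),52),\quad (\mathrm{Fi}_{22},78),\quad (\mathrm{HN},133),\quad (\mathrm{Th},248).
  \end{array}
  $$
\end{thm}

\begin{lem}\label{lem:orth}
  An orthogonal cell has size at most 32. If $t=8$, there is no orthogonal cell.
\end{lem}

\pf
The second assertion follows from Lemma \ref{lem:types} and (1) of Theorem \ref{thm:GT}.
For the first, note that $H_B$ contains the image of $D$, which is isomorphic to $C^\perp|_B$.
Since $C(B)$ is self-orthogonal, \eqref{eq:dual} shows that $H_B$ has 2-rank at least $m/2$.
We check that this is impossible for the groups in (2) of Theorem \ref{thm:GT}.

In the extraspecial case, $H_B/F^*(H_B)$ embeds in $\mathrm{Sp}_{2a}(2)$, whose 2-rank is $a(a+1)/2$
(cf.\ \cite{Ba}).
So the 2-rank of $H_B$ is at most $a+1+a(a+1)/2$, which is less than $2^{a-1}$ for $a\geq 6$.

In the other cases $|Z(H_B)|\leq 2$ and $|\mathrm{Out}(L)|_2\leq 2$, so $|H_B|_2\leq 4|L|_2$.
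In the order of the list, $\log_2|L|_2$ is at most $4r$, $r(r-1)/2$, $24$, $17$, $14$, $15$.
Hence $|H_B|_2\leq 2^{m/2}$.
Equality is possible only for $F_4(2)$, and then the Sylow 2-subgroup is not abelian.
\qed

\begin{lem}\label{lem:exc}
  If $t=8$ and $B$ is exceptional, then $\Gamma$ induces $W(E_m)$ on $E_B$.
\end{lem}

\pf
The group $W(E_m)$ is its own normalizer in $\OO(m)$, so it contains $H_B$.
Since $C(B)=0$, the group $D$ induces all sign changes on $E_B$.
Let $\Phi$ be the set of roots of norm 2 whose reflections lie in $H_B$, and put $N=|\Phi|>0$.
The polynomials $\sum_{\beta\in\Phi}(\beta,x)^2$ and $\sum_{\beta\in\Phi}(\beta,x)^4$ are
$W(E_m)$-invariant by Lemma \ref{lem:types}, so they are multiples of $(x,x)$ and $(x,x)^2$.
Applying the Laplacian, we find that the multiples are $2N/m$ and $12N/(m(m+2))$.
At a root $x\in\Phi$, only the terms $\beta=\pm x$ contribute to the difference of the two polynomials.
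This gives
$$
  \frac{48N}{m(m+2)}-\frac{4N}{m}=24 .
$$
So $N=126$ for $m=7$ and $N=240$ for $m=8$, and $H_B=W(E_m)$.
The image of $\Gamma$ is normal in $H_B$ and contains a reflection, so it is $W(E_m)$.
\qed

\subsection{Monomial cells}

Let $B$ be a monomial cell.
There is an orthonormal basis $f_1,\dots,f_m$ of $E_B$ such that the normalizer of $R_B$ consists of
the signed permutations of the $f_a$.
We call the lines $\R f_a$ the {\it axes} of $B$.
They are determined by $R_B$, so $G$ maps axes to axes.
The group $H_B$ is 2-transitive on the axes.
Indeed, the sum of $f_a\otimes f_a\otimes f_b\otimes f_b$ over an $H_B$-orbit of ordered pairs is
$R_B$-invariant.

The $e_i$, $i\in B$, form an orthonormal basis consisting of roots.
So each of them either spans an axis, or belongs to a pair $\{e_i,e_j\}$ which is equal to
$\{(f_a+f_b)/\sqrt2,\ (f_a-f_b)/\sqrt2\}$ up to signs.
In the latter case we call $\{i,j\}$, and also $\{\R f_a,\R f_b\}$, a {\it twisted pair}.
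The element $\eps_A$ interchanges the two axes of each twisted pair split by $A$, and it fixes the
other axes.
We say that $B$ is {\it twisted} if it contains a twisted pair.

\begin{prop}\label{prop:key}
  Let $B$ be a twisted cell of size $m$. Then one of the following holds.
  \\
  (1) $H_B$ induces $\mathrm{A}_m$ or $\mathrm{S}_m$ on the axes.
  \\
  (2) $m\leq 32$, and $C(B)$ has a nonzero word of weight at most 8.
\end{prop}

The proof will be given in Section \ref{sec:last}. We now deal with case (1).

\begin{prop}\label{prop:link}
  (1) Every twisted cell has size at most 32.
  \\
  (2) If $t=8$, then there is no twisted cell and no exceptional cell.
\end{prop}

\pf
Let $B$ be a counterexample to (1) or (2), and put $m=|B|$.
If $B$ is twisted, let $\pi$ be the action of $\Gamma$ on its axes, and call the twisted pairs of $B$
{\it active}.
If $B$ is exceptional, let $\pi$ be the map $\Gamma\to W(E_m)/\{\pm1\}$, and call all 2-subsets of $B$
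active.
If $A\in C^\perp$ splits an active pair, then $\pi(\eps_A)\neq 1$.
Such an $A$ exists, because $C$ has no word of weight 2.
By Proposition \ref{prop:key} and Lemma \ref{lem:exc}, the group $\pi(\Gamma)$ is almost simple.
Its socle $L$ is $\mathrm{A}_m$ in the twisted case, and $\mathrm{Sp}_6(2)$ or $\Omega_8^+(2)$ in the
exceptional case.

{\it Step 1. There is a block $B'\neq B$ of $\cP_0$ such that $\pi$ factors through the action of
$\Gamma$ on $E_{B'}$.}

Otherwise, for every $B'\neq B$, the kernel of $\Gamma$ on $E_{B'}$ is a normal subgroup whose image
under $\pi$ contains $L$.
If two normal subgroups have this property, then so does their intersection, since it contains their
commutator and $L$ is perfect.
Hence $\pi(N)\supset L$ for $N=\Gamma\cap\OO(E_B)$.
The kernel of $\pi$ on $N$ is a 2-group.
So $N$ contains an element $g$ of order 3 which is mapped to a 3-cycle, or to a product of two reflections
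in the exceptional case.
In both cases $g$ is a rotation in a single plane, spanned by orthonormal vectors $u,v\in E_B$.
Then $U_g$ is a multiple of $1\pm\sqrt3\,\gamma(u)\gamma(v)$, so $\gamma(u)\gamma(v)$ commutes with $\Pi$.
This is impossible, since $G^\circ$ is trivial on $E_B$.

By Step 1, a word of $C^\perp$ disjoint from $B'$ splits no active pair.
By \eqref{eq:dual}, this means that
\begin{equation}\label{eq:link}
  \text{for each active pair } p \text{ there is } b\subset B' \text{ with } p+b\in C.
\end{equation}

{\it Step 2. If $B'$ is a monomial cell of size $m'\geq 7$, then it is twisted and does not satisfy (1) of
Proposition \ref{prop:key}.}

Since $\pi(\Gamma)$ has no nontrivial normal 2-subgroup, $\pi$ factors through the action $\pi'$ of
$\Gamma$ on the axes of $B'$.
As $\pi(D)\neq1$, the cell $B'$ is twisted.
Suppose that $H_{B'}$ induces at least $\mathrm{A}_{m'}$. Then so does $\Gamma$, and the map
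$\pi'(\Gamma)\to\pi(\Gamma)$ is an isomorphism.
Hence $B$ is twisted and $m=m'$.
Since $m\neq 6$, the isomorphism is induced by a bijection between the axes of $B'$ and those of $B$.
The twisted pairs are the $D$-orbits of length two.
So a twisted pair $p$ of $B$ corresponds to a twisted pair $p'$ of $B'$, and a word of $C^\perp$ splits $p$ if and
only if it splits $p'$.
Then $p+p'$ is a tetrad, which contradicts $B\subset\Omega_1$.

{\it Step 3. Proof of (2).}

There are no clusters, and $|B'|\geq|b|\geq 8$ in \eqref{eq:link}.
By Lemma \ref{lem:orth}, Proposition \ref{prop:key} and Step 2, the cell $B'$ is exceptional of size 8.
Then $L=\Omega_8^+(2)$, so $B$ is exceptional, and $p+B'\in C$ for all 2-subsets $p$ of $B$.
The sum of two of these words has weight at most 4, a contradiction.

{\it Step 4. Proof of (1).}

Now $m\geq 33$. We first show that $|B'|\geq 33$.
Let $\Cl(B)$ be the algebra generated by the $\gamma_i$, $i\in B$, and let $\Cl^0(B')$ be the even part
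of $\Cl(B')$. These two algebras commute.
Put $\phi_j=\gamma(f_1)\gamma(f_j)$ for $2\leq j\leq m$.
The group $\Gamma$ is 2-transitive on the axes of $B$ and preserves $E_{B'}$.
So by conjugating the stabilizer in \eqref{eq:link}, we obtain $\beta_j\in\Cl^0(B')$ with
$\beta_j\Pi=\phi_j\Pi$.
The $\beta_j$ preserve the space $\Cl(B)\Fock_\Pi$, and $\beta_i\beta_j\Pi=\phi_j\phi_i\Pi$.
Hence $\beta_i\beta_j+\beta_j\beta_i=-2\delta_{ij}$ on this space.
Thus the algebra generated by the $\beta_j$ has a simple module of dimension at least
$2^{\lfloor (m-1)/2\rfloor}\geq 2^{16}$.
If $|B'|\leq 32$, then $\Cl^0(B')$ is a sum of matrix algebras of degree at most $2^{15}$, and none of its
subalgebras has such a module.

So $|B'|\geq 33$.
By Lemma \ref{lem:orth}, Proposition \ref{prop:key} and Step 2, the block $B'$ is a cluster.
By Lemma \ref{lem:conn}, the image of $G^\circ$ on $E_{B'}$ is $\SU(k)$.
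The normalizer of $\SU(k)$ in $\OO(2k)$ is solvable modulo $\SU(k)$, and $\pi(G^\circ)=1$.
So $\pi(\Gamma)$ is solvable, a contradiction.
\qed

\section{Symmetry group of a Majorana code}

We now prove the structure theorems, first for all codes and then for codes without stabilizers of small weight.

\subsection{The general case}

\begin{thm}\label{thm:main}
  Let $\Pi$ be a Majorana stabilizer code of distance at least 3.
  Then there is a partition $\cP$ of $\Omega$ into blocks of size at most 32 such that
  $G=G^\circ G_\cP$. The group $G^\circ$ acts on $\Fock_\Pi$ by scalars.
\end{thm}

\pf
By \eqref{eq:red} we may assume \eqref{eq:star}, the points of $\Omega_0$ being taken as blocks of size one.
The last assertion is then contained in Lemma \ref{lem:conn}.

By Lemma \ref{lem:orth} and Proposition \ref{prop:link}, every cell of size greater than 32 is monomial
and not twisted.
The axes of these cells are the lines $\R e_i$, and they are permuted by $G$.
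We split these cells into single points.
We also split each cluster of size greater than 8 into the pairs given in Lemma \ref{lem:conn}.
Let $\cP$ be the resulting partition.

The product of the $G_K$ with $|K|>8$ is normal in $G$.
Let $T$ be its diagonal maximal torus.
By the conjugacy of maximal tori, $G=G^\circ N_G(T)$.
The planes spanned by the pairs are the nontrivial irreducible $T$-submodules of $E$, so they are permuted
by $N_G(T)$.
Hence $N_G(T)\subset G_\cP$.
\qed

\subsection{The case of minimum weight greater than 8}

To treat small cells we adapt the method of minimal supports from \cite{R,ZCC}.

\begin{lem}\label{lem:refine}
  Assume \eqref{eq:star} and that $C$ has minimum weight greater than 8.
  Let $\cP$ be an invariant partition whose largest block has size 3 or 4.
  Then $\cP$ has a proper invariant refinement.
\end{lem}

\pf
The partition defines a multigrading of $\Lambda(E)$, and $G$ permutes the homogeneous components of $\Pi$.
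For $c\in C$, let $J(c)$ be the set of blocks $B$ with $\emptyset\neq c\cap B\neq B$.
It depends only on the multidegree of $e_c$.
For a set $J$ of blocks, put
$$
  C_J=\{c\in C\mid J(c)\subset J\},\qquad \Pi_J=\sum_{c\in C_J}s_c .
$$
Then $C_J$ is a subcode, and $g\in G$ maps $\Pi_J$ to $\Pi_{gJ}$.

Let $B$ be a block of size 3 or 4.
By \eqref{eq:star}, some $J(c)$ contains $B$.
For each $J$ which is minimal among the sets $J(c)$ containing $B$, we will mark some proper nonzero
subspaces of $E_B$.

Suppose that $J=\{B\}$, and let $J(c)=J$.
A word with the same multidegree as $c$ agrees with $c$ outside $B$, so it equals $c$.
Thus a multiple of $e_c$ is a homogeneous component of $\Pi$. We mark $E_{c\cap B}$ for all such $c$.

Otherwise, for each $B'\in J\setminus\{B\}$, let $W$ be the smallest subspace of
$\Lambda(E_B)\otimes\Lambda(E_{B'})\otimes\C$ such that
$\Pi_J\in W\wedge\Lambda(E_{\Omega\setminus(B\cup B')})$.
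Since $|B\cup B'|\leq 8$, distinct words of $C$ differ outside $B\cup B'$.
So $W$ is spanned by the monomials $e_{c\cap B}\otimes e_{c\cap B'}$, $c\in C_J$.
If two words of $C_J$ agree on $B'$, then their sum meets $B$ in $\emptyset$ or $B$, by the minimality of $J$.
It follows that for each nonzero $y\in\Lambda(E_{B'})$, the space
$$
  W_y=\{x\mid x\otimes y\in W\}
$$
is $0$, $\la e_a\ra$ or $\la e_a,e_{B\setminus a}\ra$ for some $a\subset B$.
We mark every proper nonzero subspace of $E_B$ whose volume element lies in some $W_y$.
As $|B|$ is 3 or 4, the only homogeneous decomposable elements of $\la e_a,e_{B\setminus a}\ra$ are the
multiples of $e_a$ and of $e_{B\setminus a}$.
So the marked subspaces are of the form $E_a$.
Taking $J(c)=J$ and $y=e_{c\cap B'}$, we see that at least one subspace is marked.

The marking is defined in terms of $\Pi$ and the subspaces $E_B$ alone, so it is preserved by $G$.
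Hence the minimal nonzero intersections of marked subspaces and their orthogonal complements in the $E_B$
give the required refinement.
\qed

\begin{thm}\label{thm:pairs}
  Suppose that $d\geq3$ and that $C$ has minimum weight greater than 8.
  Then $G$ is finite, and there is an invariant partition of $\Omega$ into blocks of size at most two.
\end{thm}

\pf
Condition \eqref{eq:star} holds and there are no clusters, so $G$ is finite.
We take $t=8$.
By Lemma \ref{lem:orth} and Proposition \ref{prop:link}, all cells of size at least 5 are monomial and not
twisted.
Splitting them into single points, we obtain an invariant partition into blocks of size at most 4.
Now apply Lemma \ref{lem:refine} repeatedly.
\qed
\medskip

The next result is a fermionic analogue of the reduction of local unitary equivalence of stabilizer codes to
diagonal gates (cf.\ \cite{GV}).

\begin{thm}\label{thm:equiv}
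  Let $\Pi$ and $\Pi'$ both satisfy the assumptions of Theorem \ref{thm:pairs}, and suppose that
  $U_g\Pi U_g^{-1}=\Pi'$.
  Then $g=b\rho$, where $b$ is a signed permutation and $\rho$ is a product of rotations in mutually
  orthogonal coordinate planes through angles in $\pi\Z[1/2]$.
\end{thm}

\pf
Place $\Pi'$ on a second copy $\Omega'$ of $\Omega$.
The code $\Pi\Pi'$ on $\Omega\sqcup\Omega'$ satisfies the same assumptions, and it has the symmetry
$h(u,v)=(g^{-1}v,gu)$.
Take the partition given by Theorem \ref{thm:pairs}, and intersect its blocks with $\Omega$ and $\Omega'$.
The resulting partition is preserved by $h$.
So $E$ is an orthogonal sum of coordinate lines and planes which $g$ maps onto coordinate lines and planes.
This gives $g=b\rho$ with unspecified angles.

Complete the planes of $\rho$ to a pairing of $\Omega$, and let $Z_j=-i\gamma_{p_j}$ for the $j$-th pair $p_j$.
Then $U_\rho=\prod_j\exp(i\theta_jZ_j/2)$, where the $\theta_j$ are the angles up to sign.
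In the Jordan--Wigner basis $|x\ra$, $x\in\F_2^{n/2}$, we have $Z_j|x\ra=(-1)^{x_j}|x\ra$, and all $\gamma_A$
are Pauli operators.
Both $\Pi$ and $U_\rho\Pi U_\rho^{-1}=U_b^{-1}\Pi'U_b$ are stabilizer projections.
So their nonzero entries are positive multiples of powers of $i$.
Moreover, the diagonal of $\Pi$ is constant on an affine subspace $Y$ and zero elsewhere.

Fix $j$. By \eqref{eq:star} there is a word $c\in C$ which splits $p_j$.
Let $u$ be the set of indices of the pairs split by $c$.
Then $\la x+u|\Pi|x\ra\neq0$ for $x\in Y$, and therefore
$$
  \sum_{l\in u}\theta_l(-1)^{x_l}\in\frac{\pi}{2}\Z\qquad (x\in Y).
$$
Since $C$ has no tetrad, $\tr(Z_jZ_l\Pi)=0$ for $l\neq j$.
Multiplying by $(-1)^{x_j}$ and summing over $Y$, we get $|Y|\theta_j\in\frac{\pi}{2}\Z$.
As $|Y|$ is a power of 2, the theorem follows.
\qed
\medskip

Every permutation in $\aut(C)$ lifts to a signed permutation in $G$, because the signs of the $s_c$ can be
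corrected by some $\eps_A$.
The diagonal elements of $G$ are exactly those of $D$.
So Theorem \ref{thm:pairs} has the following consequence.

\begin{cor}\label{cor:mono}
  Under the assumptions of Theorem \ref{thm:pairs}, suppose that $n>2$ and that $\aut(C)$ is primitive on $\Omega$.
  Then $G=D.\aut(C)$ consists of signed permutations.
\end{cor}

For instance, this applies to the extended quadratic residue code of length 48, which has minimum weight 12.
Thus Duncan's construction of $\mathrm{Co}_0$ has no analogue for this code.

\section{Logical gates and the Clifford hierarchy}

We apply the structure theorems to logical gates, and then we show by examples how far they are sharp.

\subsection{The Clifford hierarchy}

Let $\cC_1$ be the group of logical Pauli operators with arbitrary phases.
Let $\cC_{k+1}$ be the set of unitaries $U$ on $\Fock_\Pi$ such that $UPU^{-1}\in\cC_k$ for all $P\in\cC_1$.
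The increasing union of the $\cC_k$ is the {\it Clifford hierarchy}.
Each $\cC_k$ is closed under multiplication by $\cC_1$.

\begin{thm}\label{thm:hier}
  Suppose either that $d>32$, or that $d\geq3$ and $C$ has minimum weight greater than 8.
  Then every Gaussian logical gate belongs to the Clifford hierarchy.
\end{thm}

\pf
By Theorems \ref{thm:main} and \ref{thm:pairs}, there is a partition $\cP$ into blocks of size less than $d$
such that every Gaussian logical gate is induced by an element of $G_\cP$.
From here we use the commutator argument of \cite{BK,JKY}.

For $B\in\cP$ we have $C^\perp(B)\subset C$.
By \eqref{eq:dual}, every $A\in C^\perp$ agrees on $B$ with some word of $C$.
So every logical Pauli operator is induced, up to a phase, by some $\eps_A$ with $A\cap B=\emptyset$.

We claim that if $g\in G$ stabilizes every $E_B$ and acts nontrivially on exactly $r$ of them, then
$\bar U_g\in\cC_{r+1}$.
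This is clear for $r=0$.
Let $r>0$ and $P\in\cC_1$, and choose a block $B$ on which $g$ is nontrivial.
Represent $P$ by $\eps_A$ with $A\cap B=\emptyset$.
Then $h=g\eps_Ag^{-1}\eps_A$ is nontrivial on fewer than $r$ blocks.
By induction, $\bar U_gP\bar U_g^{-1}$, which is $\bar U_hP$ up to a phase, lies in $\cC_r$.
This proves the claim.

Finally, for any $g\in G_\cP$, the elements $g\eps_Ag^{-1}$ stabilize every $E_B$.
Hence $\bar U_g\in\cC_{|\cP|+2}$.
\qed

\subsection{Examples}

First we show that the level in Theorem \ref{thm:hier} cannot be bounded by a constant, and that blocks of
size two are needed in Theorem \ref{thm:pairs}.
We use the well-known transversal phase gates of Reed--Muller codes (cf.\ \cite{RCNP}).

\begin{prop}\label{prop:levels}
  For all $k,r\geq3$ there is a code such that $C^\perp$ has minimum weight $2^{r+1}$ and some Gaussian logical
  gate lies in $\cC_k\setminus\cC_{k-1}$.
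\end{prop}

\pf
Put $\mu=kr$. Take two Majorana modes for each point $v\in\F_2^\mu$, with occupation number $n_v$, and let
$$
  C=\{(x+z,z)\mid x\in\RM(r-1,\mu),\ z\in\RM(\mu-r-1,\mu)\}.
$$
Then $C^\perp=\{(y+w,w)\mid y\in\RM(r,\mu),\ w\in\RM(\mu-r,\mu)\}$.
It contains $C$ and has minimum weight $2^{r+1}$.
Choose the stabilizers of the words $(z,z)$ to be $\prod_{v\in z}(-1)^{n_v}$.
Then the logical basis states are supported on the cosets of $\RM(r-1,\mu)$ in $\RM(r,\mu)$.

Write $y\in\RM(r,\mu)$ as a sum of monomials and compute $|y|$ by inclusion and exclusion.
A set of $j$ monomials involving $\nu$ variables in total contributes $(-2)^{j-1}2^{\mu-\nu}$.
This is divisible by $2^k$ unless $j=k$ and the monomials partition the variables.
Hence $|y|\equiv2^{k-1}q(y)\pmod{2^k}$, where $q$ is a multilinear polynomial of degree $k$ in the
coefficients of degree $r$ of $y$.
So the Gaussian unitary $\prod_v\exp(2\pi i\,n_v/2^k)$ induces the diagonal gate $(-1)^q$.
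By \cite{CGK}, it lies in $\cC_k\setminus\cC_{k-1}$.
\qed
\medskip

For the other examples we recall the encoding of a qubit into four modes.
Let $T$ be a 4-subset of $\Omega$ and $P_T=\pm\gamma_T$.
On the eigenspace $P_T=1$, the quadratic monomials in $T$ act, up to phases, as the Pauli matrices $X,Y,Z$
of a qubit. The three matrices correspond to the three splittings of $T$ into two pairs.
One factor $\SU(2)$ of $\mathrm{Spin}(E_T)$ acts naturally on this qubit and trivially on the eigenspace $P_T=-1$.
Let $\omega\in\SU(2)$ be an element of order 3 which permutes $X,Y,Z$ cyclically.
It acts on $E_T$ as multiplication by a quaternion $(-1\pm i\pm j\pm k)/2$, so all its matrix entries are $\pm1/2$.

\begin{prop}\label{prop:sharp}
  Let $C=\RM(2,5)$, which is self-dual of length 32 and minimum weight 8.
  Then $G$ is finite, it contains an element which is not of the form given in Theorem \ref{thm:equiv}, and the only
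  invariant partition is $\{\Omega\}$.
\end{prop}

\pf
There are no tetrads, so $G$ is finite.
Write $\Omega=\F_2^3\times\F_2^2$ and $T_u=\{u\}\times\F_2^2$.
The words of $C$ are the functions
$$
  h_0(u)+h_1(u)v_1+h_2(u)v_2+\lambda v_1v_2,\qquad h_0\in\RM(2,3),\quad h_1,h_2\in\RM(1,3),\quad \lambda\in\F_2.
$$
Let $\psi$ span $\Fock_\Pi$.
Since $T_u+T_{u'}\in C$, we can choose the signs of the $P_{T_u}$ so that $\psi=\psi_++\psi_-$ with
$P_{T_u}\psi_\pm=\pm\psi_\pm$ for all $u$.
The words with $\lambda=0$ show that $\psi_+$ is a state of eight qubits which is a joint eigenvector of the
operators of $X$-type and $Z$-type supported on the words of $\RM(1,3)$.
After conjugation by a Pauli operator, $\psi_+$ is a multiple of $\sum_{x\in\RM(1,3)}|x\ra$.

As $\RM(1,3)$ is doubly even and self-dual, this state is fixed by the eighth tensor powers of
$i(X+Z)/\sqrt2$ and of $\exp(-\pi iZ/4)$.
These two elements generate a subgroup of $\SU(2)$ containing $\omega$.
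So $\omega^{\otimes8}$ fixes $\psi_+$, and it acts trivially on $\psi_-$.
Thus $G$ contains an element with four nonzero entries in each row.
Since $\aut(C)=\mathrm{AGL}(5,2)$ is primitive, the last assertion follows.
\qed
\medskip

Therefore the bound 32 in Theorem \ref{thm:main} cannot be lowered, and Theorems \ref{thm:pairs} and
\ref{thm:equiv} fail for minimum weight 8.
The last example is the code studied in \cite{LH}.
The gate below is a controlled gate of order 3, and for such gates one may also consult \cite{AW}.

\begin{prop}\label{prop:fail}
  The code defined by $C=\RM(1,4)$ has distance 4, and it has a Gaussian logical gate outside the Clifford hierarchy.
\end{prop}

\pf
We have $C^\perp=\RM(2,4)$, so $d=4$.
Write $\Omega=\F_2^2\times\F_2^2$ and define $T_u$ as above.
With suitable signs, the four operators $P_{T_u}$ induce the same logical Pauli operator $P$.
After conjugation by a Pauli operator, the eigenspace $P=1$ is the code on four qubits fixed by
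$X^{\otimes4}$, $Y^{\otimes4}$ and $Z^{\otimes4}$.
The operator $\omega^{\otimes4}$ preserves this space.
It acts there as an operator $W$ of order 3, which is not a scalar since it moves the logical operator
$X\otimes X\otimes1\otimes1$.
So we obtain a Gaussian logical gate $U=W\oplus1$.

Let $P'$ be a Hermitian logical Pauli operator which anticommutes with $P$.
Put $U_0=U$ and $U_{j+1}=U_jP'U_j^{-1}$.
Since $P'$ interchanges the eigenspaces of $P$, we have $U_1P'=W\oplus W'$ with $W'$ conjugate to $W^{-1}$.
Moreover, $U_{j+1}P'=(U_jP')^2$ for $j\geq1$.
Hence $U_jP'$ has order 3 modulo scalars for all $j\geq1$, and no such $U_j$ lies in $\cC_1$.
But $U\in\cC_k$ with $k\geq2$ would imply $U_{k-1}\in\cC_1$.
\qed

\section{Twisted cells and the Hamming code}\label{sec:last}

It remains to prove Proposition \ref{prop:key}.
Let $B$ be a twisted cell of size $m\geq5$, and let $H$ be the 2-transitive group induced by $H_B$ on the axes.
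We will compare two binary codes, one on the twisted pairs and one on the axes.

\subsection{Two auxiliary codes}

Let $\Theta$ be the set of twisted pairs of $B$.
For a word $X$ on $\Omega$ or on the axes, let $\spl(X)\subset\Theta$ be the set of twisted pairs which it splits.
Put
$$
  Q=\{\spl(A)\mid A\in C^\perp\}\subset\F_2^\Theta .
$$
For $u\in Q$, the product of the transpositions of the pairs in $u$ belongs to $H$.
We write $X\mapsto X^u$ for its action.
For $u\subset\Theta$, let $\tilde u$ be the union of the pairs in $u$.
It may be regarded as a subset of $B$ or as a set of axes, and the two corresponding monomials agree up to sign.

For a set $X$ of axes, let $\gamma(f_X)$ be the product of the corresponding $\gamma(f_a)$.
Let $M$ be the set of all $X$ such that $\gamma(f_X)$ acts on $\Fock_\Pi$ as a scalar.

\begin{lem}\label{lem:M}
  (1) If $M$ has a word of weight $w$, then so has $C(B)$.
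  \\
  (2) $M$ is an $H$-invariant self-orthogonal code, and its nonzero words have weight at least 6.
  \\
  (3) For $u\subset\Theta$, we have $\tilde u\in M$ if and only if $u\in Q^\perp$.
  \\
  (4) $\spl(X)\in Q$ for all $X\in M$.
\end{lem}

\pf
If $X\in M$ has weight $w$, then $\tr(\gamma(f_X)\Pi)\neq0$.
So $\Pi$ has a nonzero component in $\Lambda^w(E_B)\otimes\C$, which gives (1).
In particular the weights of $M$ are even, and they are not 2 or 4.
It is clear that $M$ is linear and $H$-invariant.
The operators $\gamma(f_X)$, $X\in M$, commute because they act as scalars on $\Fock_\Pi$. This gives (2).
For (3), note that $\tilde u\in M$ if and only if $\tilde u\in C$, and that
$|\tilde u\cap A|\equiv|u\cap\spl(A)|\pmod 2$.
By the same congruence, (2) and (3) show that $\spl(X)$ is orthogonal to $Q^\perp$.
\qed

\begin{lem}\label{lem:ham}
  Suppose that $M\neq0$ has minimum weight $\delta<m$. Then $\delta=8$, and some word of weight 8 splits a twisted pair.
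  If $X\in M$ has weight 8 and $y=\spl(X)\neq\emptyset$, then $|y|=8$ and $Q|_y$ is the $[8,4,4]$ Hamming code.
\end{lem}

\pf
By 2-transitivity, some word of weight $\delta$ splits a twisted pair.
Let $X$ be any such word, and put $y=\spl(X)$, so that $|y|\leq\delta$.
For $u\in Q$, the word $X+X^u\in M$ is the union of the pairs in $u\cap y$.
So $Q|_y$ has minimum weight at least $\delta/2\geq3$.
The same holds for its dual $Q^\perp(y)$, by (3) of Lemma \ref{lem:M}.

By (4) of Lemma \ref{lem:M}, the code $Q|_y$ contains $y$.
Thus $|y|\geq3$, and since the coordinates of $Q|_y$ are distinct linear functionals, it contains a word $w\neq\emptyset,y$.
Any such $w$ and its complement in $y$ have weight at least $\delta/2$.
Hence $|y|=\delta$ and $|w|=\delta/2$.
Let $N$ be the number of words of $Q|_y$. The orthogonality of characters gives
$$
  2\delta^2=\sum_{w\in Q|_y}(\delta-2|w|)^2=\delta N,
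$$
so $N=2\delta$.
The $\delta$ coordinates therefore exhaust the linear functionals on $Q|_y$ which take the value 1 at $y$.
This means that $Q|_y$ is a first order Reed--Muller code of length $\delta\geq8$.
Its dual has words of weight 4, so $\delta=8$.
\qed

\subsection{Proof of Proposition \ref{prop:key}}

Suppose first that $M$ contains no word other than $\emptyset$ and the set of all axes.
If $Q^\perp=0$, then $H$ contains a transposition, so $H=\mathrm{S}_m$.
Otherwise $B\in C$, the cell $B$ is a union of twisted pairs, and $Q$ is the even weight code.
If $m\leq8$, then (2) of the proposition holds.

Let $m\geq10$. The group $H$ contains a double transposition $\sigma$, with support $\Sigma$ say.
For a uniformly random $h\in H$, put $\xi=|\Sigma\cap h\Sigma|$.
By 2-transitivity,
$$
  \mathbb{E}\,\xi(\xi-2)=\frac{144}{m(m-1)}-\frac{16}{m}\leq0 .
$$
The value $\xi=4$ occurs, so the value $\xi=1$ must occur as well.
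For such an $h$, the commutator of $\sigma$ and $h\sigma h^{-1}$ is a 3-cycle.
Since $H$ is primitive, it contains $\mathrm{A}_m$, and (1) holds.

Now suppose that $M$ has minimum weight less than $m$.
By Lemmas \ref{lem:M} and \ref{lem:ham}, the code $C(B)$ has a word of weight 8.
It remains to show that $m\leq32$.
We call the words of weight 8 in $M$ {\it octads}. They form a 2-design.
By Lemma \ref{lem:ham}, an octad is either {\it closed}, that is, it splits no twisted pair, or {\it transversal},
that is, it consists of one axis from each of eight twisted pairs.
Fix a transversal octad $X_0$, and put $y_0=\spl(X_0)$ and $Y=\tilde y_0$.

Since the Hamming code is self-dual, (3) of Lemma \ref{lem:M} shows that $Y$ contains exactly 14 closed octads.
The transversal octads in $Y$ are the words $X_0+\tilde u$ with $u\in Q^\perp(y_0)$, and there are 16 of them.
So $Y$ contains exactly 30 octads.

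We claim that $m$ is even.
Otherwise some axis $z$ lies in no twisted pair.
Let $p=\{a,b\}$ be a twisted pair contained in a closed octad $X_1\subset Y$.
The octads containing $z$ and $a$ are closed, so they contain $b$.
Their number is equal to the number of octads containing $a$ and $b$.
Hence every octad containing $p$ contains $z$, which is false for $X_1$.

Next we claim that $|X\cap Y|\in\{0,4,8\}$ for every octad $X$.
If $X$ is closed, then $|X\cap Y|=2|X\cap X_0|$, and $M$ is self-orthogonal.
If $X$ is transversal, then $|X\cap Y|=|\spl(X)\cap y_0|$.
Since $y_0\in Q$, this is the weight of a word of the Hamming code $Q|_{\spl(X)}$.

Let $N$ be the number of octads, and put $\eta=|X\cap Y|$ for a uniformly random octad $X$.
By the design property,
$$
  32\cdot\frac{30}{N}=\mathbb{E}\,\eta(\eta-4)
  =\frac{16\cdot15\cdot8\cdot7}{m(m-1)}-3\cdot\frac{16\cdot8}{m}
  =\frac{384(36-m)}{m(m-1)} .
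$$
So $m<36$ and $N=5m(m-1)/(2(36-m))$.
This is not an integer for $m=34$.
Hence $m\leq32$, and Proposition \ref{prop:key} is proved.
\qed

\end{document}
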